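\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,plainpages,urlcolor=blue]{hyperref}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\isom}{\xrightarrow{\,\simeq\,}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
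\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Fitting ideals, Euler fields, and tangent cones]%
{Fitting ideals, Euler fields, and the tangent cone theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the tangent cone theorem of Dimca,
Papadima, and Suciu: near the origin, the characteristic and resonance
varieties of a $1$-formal group, with coefficients of any rank, are
analytically isomorphic. Both families are cut out by the Fitting ideals
of a single module, built from an augmentation ideal, and this
identifies their formal germs. Linearizing an Euler vector field then
identifies the analytic germs. The proof respects scheme structures.
It uses no minimal models, no differential graded deformation theory,
and no Artin approximation.
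\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec=intro}

The twisted cohomology of a group varies with the coefficients in a way
that is usually hard to predict. For a $1$-formal group, and for
coefficients close to the trivial ones, the variation in degree one is
dictated by the cup product. This is the tangent cone theorem,
\cite[Theorem A]{DPS}. The purpose of this note is to derive it directly
from the definition of $1$-formality, by means of basic commutative
algebra and one geometric series.

\subsection{Characteristic and resonance varieties}
\label{ss=loci}
Throughout, $G$ is a finitely generated group, $\BB$ is a complex linear
algebraic group with Lie algebra $\bb$, and $\rho\colon \BB\to\GL(V)$ is
a finite-dimensional rational representation, with differential
$\theta\colon\bb\to\gl(V)$. Write $\Rep(G,\BB)$ for the scheme of
homomorphisms $G\to\BB$. For $k\ge 1$, the \emph{characteristic
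varieties} of $G$ relative to $\rho$ are
\[
\V_k(G,\rho)=\{\gamma\in\Rep(G,\BB)\mid
\dim H^1(G,{}_{\rho\gamma}V)\ge k\}.
\]

Set $H^{\bullet}G=H^{\bullet}(G,\C)$. The cup product, combined with the
bracket of $\bb$ and with the action $\theta$, makes
$H^{\bullet}G\otimes\bb$ a graded Lie algebra and $H^{\bullet}G\otimes V$
a module over it. An element $x\in H^1G\otimes\bb$ with $[x,x]=0$ acts on
this module as a differential, $\ad_x$. The \emph{resonance varieties}
relative to $\theta$ are
\[
\R_k(G,\theta)=\{x\in H^1G\otimes\bb\mid [x,x]=0,\
\dim H^1(H^{\bullet}G\otimes V,\ad_x)\ge k\}.
\]
The quadratic cone $[x,x]=0$ is the scheme $\Rep(\h,\bb)$ of
homomorphisms to $\bb$ from the holonomy Lie algebra $\h$ of $G$; see
Lemma \ref{lem=aomoto}.

\subsection{The tangent cone theorem}
\label{ss=statement}
The group $G$ is \emph{$1$-formal} if there is a filtered isomorphism
$\varphi\colon E_G\to\widehat{\h}$ from its Malcev Lie algebra to the
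degree completion of $\h$. Given such a $\varphi$, Kapovich and Millson
\cite[Theorem 17.1]{KM} compare the two representation schemes through
their points with values in Artinian local $\C$-algebras $(A,\m_A)$.
The comparison, which is natural in $A$ and $\BB$, is
\begin{equation}
\label{eq=km}
\begin{split}
\Hom_{\rm Lie}(\h,\m_A\otimes\bb)&\isom
\Hom_{\rm groups}(G,\exp(\m_A\otimes\bb)),\\
f&\longmapsto \big(g\mapsto \exp f(\varphi(\log g))\big).
\end{split}
\end{equation}
We normalize $\varphi$ so that it induces the identity on $H_1(G,\C)$;
this is harmless, by \S\ref{ss=malcev} and Lemma \ref{lem=cone}.

\begin{thm}[Dimca--Papadima--Suciu]
\label{thm=main}
Suppose $G$ is finitely generated and $1$-formal. Then the following hold.
\begin{enumerate}
\item \label{m1}
There is an isomorphism of analytic germs,
\[
\Psi\colon(\Rep(\h,\bb),0)\isom(\Rep(G,\BB),1),
\]
which restricts, for every $k\ge1$, to an isomorphism
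\[
(\R_k(G,\theta),0)\isom(\V_k(G,\rho),1).
\]
Moreover, any analytic isomorphism that induces \eqref{eq=km} on Artinian
points restricts in this way, for all $\rho$ and $k$ at once.

\item \label{m2}
The differential of $\Psi$ identifies $\R_k(G,\theta)$ with the tangent
cone $TC_1(\V_k(G,\rho))$.

\item \label{m3}
If $\bb$ is abelian, for instance if $\BB=\C^*$, then \eqref{eq=km} is
induced by $\exp\colon\Hom(G,\bb)\to\Hom(G,\BB)$, and one may take
$\Psi=\exp$.
\end{enumerate}
\end{thm}

In \cite{DPS}, the Kapovich--Millson isomorphism is taken as given, and
the assertion is that it matches the jump loci. That is the second
sentence of Part \eqref{m1}. We do not assume the result of \cite{KM}:
both the bijectivity of \eqref{eq=km} and the existence of $\Psi$ are
proved below. All statements hold for the scheme structures defined in
\S\ref{ss=schemes}, and therefore also for the reduced varieties.

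\subsection{Method of proof}
\label{ss=method}
There are two steps. First, for any augmented algebra $\Lambda$ with
augmentation ideal $I$, the jumps of $\Ext^1_{\Lambda}(\C,V)$ are the
jumps in dimension of $V^*\otimes_{\Lambda}(I\oplus\C)$. Over an Artinian
base, this module depends only on a truncation $\Lambda/I^q$. When $G$ is
$1$-formal, the group algebra of $G$ and the enveloping algebra of $\h$
have the same truncations. Hence their jump loci have the same formal germs.

Second, the resonance varieties are cones, so the Euler vector field is
tangent to all of them. Thus some formal vector field with the same linear
part is tangent to all the characteristic varieties. Tangency is a
\emph{linear} condition, so this field may be replaced by a convergent
one. The coordinates that linearize the convergent field provide $\Psi$.

\subsection{Earlier work}
\label{ss=earlier}
The proof in \cite{DPS} starts from the theorem of Kapovich and Millson,
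which builds on Goldman--Millson \cite{GM}. It compares $1$-cocycles by
applying that theorem to $V\rtimes\BB$, and $0$-cocycles by a further
argument with functors of Artin rings. Dimca and Papadima \cite{DP}
gave another proof, based on minimal models, the equivalence theorem of
\cite{GM}, and a twisted de Rham theorem. Budur and Wang \cite{BW}
developed a deformation theory of differential graded Lie algebra pairs,
which also accounts for scheme structures. These two papers treat
cohomology in all degrees, which we do not. For non-abelian $\BB$, all
of these approaches, as well as the naturality results of \cite{PS},
pass from formal to analytic germs by Artin's approximation theorem
\cite{Ar}. Recent variants of the tangent cone theorem may be found in
\cite{Su1,Su2}.

The closest precursor of our first step is the rank one argument in
\cite{DPS05} and \cite[\S5]{DPS}, which compares the Fitting ideals of
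two completed Alexander invariants. Using the augmentation ideal instead
removes the need to compute those completions, and works in any rank.
The direct sum $I\oplus\C$ plays the role of the block matrix
$d^{i-1}\oplus d^i$ in the jump ideals of \cite{BW}.

The ingredients of the second step are classical in singularity theory.
Detecting a grading by an Euler derivation goes back to Saito \cite{Sa}
and Scheja--Wiebe \cite{SW}. For the passage between formal and convergent
logarithmic vector fields, see Granger--Schulze \cite{GS}. The
linearization is a special case of Poincar\'e's theorem; see
\cite[Lemma 4]{BEK}. We prove what we need from this circle of ideas
in Section \ref{sec=analytic}.

\section{Malcev completion and holonomy}
\label{sec=prelim}

This section translates the hypothesis of Theorem \ref{thm=main}, and the
definition of resonance, into statements about the holonomy Lie algebra.

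\subsection{The holonomy Lie algebra}
\label{ss=holo}
Put $H=H_1(G,\C)$, and let $\partial\colon H_2(G,\C)\to\bigwedge^2H$ be
the map dual to the cup product. Then $\h$ is the graded Lie algebra
generated by $H$, with one relation $\sum_j[a_j,b_j]=0$ for each element
$\partial c=\sum_j a_j\wedge b_j$ in the image of $\partial$. We write
$U$ for its enveloping algebra. The next lemma is standard; compare
\cite[\S3]{DPS}.

\begin{lemma}
\label{lem=aomoto}
An element $x\in H^1G\otimes\bb=\Hom(H,\bb)$ extends to a homomorphism
$\h\to\bb$ if and only if $[x,x]=0$. In that case,
$H^1(H^{\bullet}G\otimes V,\ad_x)=H^1(\h,{}_{\theta x}V)$.
\end{lemma}

\begin{proof}
Let $\partial c=\sum_j a_j\wedge b_j$, and let
$u\in H^1G\otimes V=\Hom(H,V)$. Then
\begin{align*}
\langle[x,x],c\rangle&=2\textstyle\sum_j[x(a_j),x(b_j)],\\
\langle\ad_xu,c\rangle&=\textstyle\sum_j
\big(x(a_j)\cdot u(b_j)-x(b_j)\cdot u(a_j)\big).
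\end{align*}
The first formula proves the first claim. Next, $u$ extends uniquely to a
$1$-cocycle on the free Lie algebra on $H$. This cocycle descends to $\h$
exactly when it vanishes on the relators, which by the second formula
means $\ad_xu=0$. In both complexes, the coboundary of $v\in V$ is
$a\mapsto x(a)\cdot v$.
\end{proof}

\subsection{The Malcev Lie algebra}
\label{ss=malcev}
Let $\widehat{\C G}$ and $\widehat{U}$ be the completions of $\C G$ and
$U$ at their augmentation ideals. Following Quillen \cite[Appendix A]{Q},
$E_G$ is the Lie algebra of primitive elements of $\widehat{\C G}$. It
contains $\log g$ for each $g\in G$, its associated graded Lie algebra is
$\gr(G)\otimes\C$, and its completed enveloping algebra is
$\widehat{\C G}$. Consequently, a filtered isomorphism
$\varphi\colon E_G\to\widehat{\h}$ extends to an isomorphism of filtered,
augmented algebras,
\begin{equation}
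\label{eq=phi}
\varphi\colon\widehat{\C G}\isom\widehat{U}.
\end{equation}

We may assume that $\varphi$ induces the identity on $H$. Indeed, the
five-term exact sequence of $G\to G_{\rm ab}$ shows that the commutator
map $\bigwedge^2H\to\gr^2(G)\otimes\C$ vanishes on the image of
$\partial$; see \cite{St}. So $\id_H$ extends to an epimorphism
$\h\to\gr(G)\otimes\C$. Its composite $\alpha$ with $\gr(\varphi)$ is a
surjective graded endomorphism of $\h$. The graded pieces being
finite-dimensional, $\alpha$ is an automorphism, and we replace
$\varphi$ by $\alpha^{-1}\varphi$.

Now fix generators $g_1,\dots,g_s$ of $G$. Their classes
$x_1,\dots,x_s\in H$ generate $\h$, so we can choose Lie series
$P_1,\dots,P_s$ with
\begin{equation}
\label{eq=P}
\begin{split}
\varphi(g_i)&=\exp P_i(x_1,\dots,x_s),\\
P_i(y_1,\dots,y_s)&=y_i+(\text{brackets of length $\ge2$}).
\end{split}
\end{equation}
For a nilpotent Lie algebra $\mathfrak{n}$, the map
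$P=(P_1,\dots,P_s)\colon\mathfrak{n}^s\to\mathfrak{n}^s$ is bijective, by
induction on the nilpotency class. On $\bb^s$, the same series define a
formal change of coordinates at $0$, tangent to the identity.

\section{Formal germs of jump loci}
\label{sec=formal}

Here we describe both families of jump loci by one construction, and
deduce the formal version of Theorem \ref{thm=main}. We identify $V$ with
the space $\C^d$ of column vectors.

\subsection{A module that detects the jumps}
\label{ss=module}
Let $\Lambda$ be either $\C G$ or $U$. Its augmentation ideal $I$ is
generated, as a left ideal, by the $s$ elements $g_i-1$ or $x_i$,
respectively. Let $A$ be a commutative $\C$-algebra, and let
$r\colon\Lambda\to M_d(A)$ be an algebra map. The row vectors $A^d$ form
a right $\Lambda$-module via $r$, and we define
\[
N(r)=A^d\otimes_{\Lambda}(I\oplus\C).
\]
This is a finitely generated $A$-module, whose formation commutes with
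base change in $A$.

\begin{lemma}
\label{lem=module}
The module $N(r)$ has the following properties.
\begin{enumerate}
\item \label{n1}
If $A=\C$, then $\dim N(r)=d+\dim\Ext^1_{\Lambda}(\C,{}_rV)$.
\item \label{n2}
If $r(I^q)=0$, then
$N(r)=A^d\otimes_{\Lambda/I^{q+1}}(I/I^{q+1}\oplus\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{n1}. The dual of $N(r)$ is
$\Hom_{\Lambda}(I,V)\oplus\Hom_{\Lambda}(\C,V)$. Count dimensions in the
exact sequence
\[
0\to\Hom_{\Lambda}(\C,V)\to V\to\Hom_{\Lambda}(I,V)\to
\Ext^1_{\Lambda}(\C,V)\to0
\]
obtained from $0\to I\to\Lambda\to\C\to0$.

Part \eqref{n2}. If $v\in A^d$, $a\in I^q$, and $b\in I$, then
$v\otimes ab=v\,r(a)\otimes b=0$.
\end{proof}

\subsection{Scheme structures}
\label{ss=schemes}
Evaluation on the generators embeds $\Rep(G,\BB)$ in $\BB^s$, and
$\Rep(\h,\bb)$ in $\bb^s$, as closed subschemes. Over the coordinate ring
of each of them there is a tautological representation. Composing it with
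$\rho$ or $\theta$ gives an algebra map $r$ as above.

Recall that the Fitting ideals $\Fitt_j(N)$ of a finitely generated module
over a Noetherian ring depend only on $N$, and commute with base change.
The zero set of $\Fitt_j(N)$ consists of the points where the fiber of $N$
has dimension greater than $j$; see \cite[\S20.2]{E}. The Ext group in
Lemma \ref{lem=module}\eqref{n1} is $H^1(G,V)$ or $H^1(\h,V)$. In view of
Lemma \ref{lem=aomoto}, the ideal
\[
\Fitt_{d+k-1}(N(r))
\]
therefore has zero set $\V_k(G,\rho)$ in the first case, and
$\R_k(G,\theta)$ in the second. We denote the corresponding subschemes by
$\V_k$ and $\R_k$, and we also set $\V_0=\Rep(G,\BB)$ and
$\R_0=\Rep(\h,\bb)$. By base change, for $k\ge1$, an $A$-point of $\V_0$ or
$\R_0$ lies in $\V_k$ or $\R_k$ exactly when $\Fitt_{d+k-1}$ of its own
module is zero.

\begin{lemma}
\label{lem=cone}
Graded automorphisms of $\h$ preserve each $\R_k$. In particular, the
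ideal of $\R_k$ in $\C[\bb^s]$ is homogeneous.
\end{lemma}

\begin{proof}
Such an automorphism $\alpha$ extends to $U$ and preserves $I$, so
$\id\otimes\alpha$ is an isomorphism from $N(r\alpha)$ to $N(r)$. The
automorphisms $x_i\mapsto tx_i$, with $t\in\C^*$, act on $\bb^s$ as the
dilations.
\end{proof}

\subsection{Comparison of Artinian points}
\label{ss=compare}
From now on $G$ is $1$-formal, and $P$ is as in \eqref{eq=P}. By an
Artinian algebra we mean a finite-dimensional, commutative, local
$\C$-algebra $(A,\m_A)$. The $A$-points of the germ $(\bb^s,0)$ are the
elements of $(\m_A\otimes\bb)^s$.

\begin{prop}
\label{prop=formal}
Let $z\in(\m_A\otimes\bb)^s$, and let $k\ge0$. Then $z$ is a point of
$\R_k$ if and only if $\exp P(z)$ is a point of $\V_k$.
\end{prop}

\begin{proof}
Choose an embedding $\BB\subseteq\GL_{\ell}$, and choose $q$ with
$\m_A^q=0$. An algebra map $\Lambda\to M_{\ell}(A)$ that sends $I$ into
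$M_{\ell}(\m_A)$ vanishes on $I^q$. By \eqref{eq=phi}, the assignment
$r\mapsto r\varphi$ is thus a bijection from such maps on $U$ to such maps
on $\C G$. If $r(x_i)=w_i$, then $r\varphi(g_i)=\exp P_i(w)$. Moreover,
$w\mapsto\exp P(w)$ is injective on $M_{\ell}(\m_A)^s$. Hence
$x_i\mapsto z_i$ extends to an algebra map on $U$ if and only if
$g_i\mapsto\exp P_i(z)$ extends to an algebra map on $\C G$. This settles
the case $k=0$.

Now let $z$ be a point of $\R_0$, and define $r\colon U\to M_d(A)$ by
$r(x_i)=\theta(z_i)$. Since $P_i$ is a Lie series,
\[
r\varphi(g_i)=\exp P_i(\theta(z))=\exp\theta(P_i(z))=\rho(\exp P_i(z)).
\]
So the modules attached to $z$ and to $\exp P(z)$ are $N(r)$ and
$N(r\varphi)$. They are isomorphic, by Lemma \ref{lem=module}\eqref{n2},
because $\varphi$ identifies the augmented algebras $\C G/I^{q+1}$ and
$U/I^{q+1}$. In particular, they have the same Fitting ideals.
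\end{proof}

By \eqref{eq=P}, the map $z\mapsto\exp P(z)$ on points of $\R_0$ is
precisely \eqref{eq=km}. Thus \eqref{eq=km} is bijective, and it matches
the points of $\R_k$ with those of $\V_k$, for every $\rho$ and $k$.

\section{Analytic germs of jump loci}
\label{sec=analytic}

We now show that germs which become cones in formal coordinates
already do so in convergent coordinates. Theorem \ref{thm=main} follows.

\subsection{Euler fields}
\label{ss=euler}
Let $\OO=\C\{z_1,\dots,z_n\}$, with maximal ideal $\m$ and completion
$\widehat{\OO}$. For an ideal $J\subseteq\OO$, write
$\widehat{J}=J\widehat{\OO}$. We use two textbook facts: $\widehat{\OO}$ is
flat over $\OO$, and every ideal $J$ of $\OO$ or $\widehat{\OO}$ satisfies
$J=\bigcap_q(J+\m^q)$, by Krull's theorem; see
\cite[Theorem 7.2 and Corollary 5.4]{E}. The \emph{initial form} of a
non-zero series is its lowest non-zero homogeneous component. Finally,
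$\EE=\sum_i z_i\partial_i$ denotes the Euler field, which multiplies
forms of degree $p$ by $p$.

\begin{lemma}[Poincar\'e]
\label{lem=poincare}
Let $\xi=\EE+\eta$, where $\eta=\sum_i\eta_i\partial_i$ and
$\eta_i\in\m^2$. There exist $u_1,\dots,u_n\in\OO$ such that
$u_i\equiv z_i \bmod \m^2$ and $\xi u_i=u_i$.
\end{lemma}

\begin{proof}
The operator $\EE-1$ is invertible on series of order at least $2$, so
$S=(\EE-1)^{-1}\eta$ is defined on series without constant term. It raises
the order. Put $\|\sum f_{\nu}z^{\nu}\|=\sum|f_{\nu}|\varepsilon^{|\nu|}$,
and choose $C$ so that $\|\eta_i\|\le C\varepsilon^2$ for all small
$\varepsilon>0$.

For a monomial $z^{\nu}$ of degree $p\ge1$, the series $\eta z^{\nu}$ has
order at least $p+1$ and norm at most $pC\varepsilon^{p+1}$. The operator
$(\EE-1)^{-1}$ divides each of its terms by at least $p$. Hence
$\|Sz^{\nu}\|\le C\varepsilon\|z^{\nu}\|$, and so $\|S\|\le C\varepsilon$.
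For $C\varepsilon<1$, the series $u_i=\sum_{j\ge0}(-S)^jz_i$ has finite
norm, and $u_i+Su_i=z_i$. Applying $\EE-1$ gives $(\xi-1)u_i=0$.
\end{proof}

\begin{prop}
\label{prop=straight}
Let $J_0,\dots,J_m$ and $K_0,\dots,K_m$ be ideals of $\OO$, with each
$K_a$ generated by homogeneous polynomials. Suppose $P$ is a formal change
of coordinates, tangent to the identity, such that
$P^*\widehat{J}_a=\widehat{K}_a$ for all $a$. Then there is a convergent
change of coordinates $Q$, tangent to the identity, such that
$Q^*J_a=K_a$ for all $a$.
\end{prop}

\begin{proof}
The field $\EE$ preserves each $\widehat{K}_a$. So the formal vector field
$(P^*)^{-1}\EE P^*$ preserves each $\widehat{J}_a$, and its $i$-th
coefficient is $z_i$ modulo $\m^2$. Choose finitely many generators
$f_{ab}$ of each $J_a$. A field $\xi=\sum_i\xi_i\partial_i$ preserves all
these ideals exactly when
\[
\sum_i\xi_i\,\partial_if_{ab}=\sum_c\lambda_{abc}\,f_{ac}
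\qquad\text{for all $a,b$},
\]
for some series $\lambda_{abc}$. This is a finite, homogeneous linear
system in the unknowns $\xi_i$ and $\lambda_{abc}$, with coefficients in
$\OO$. By flatness, our formal solution is an $\widehat{\OO}$-linear
combination of convergent solutions. Truncate the coefficients of this
combination after degree $1$. The result is a convergent field $\xi$ that
preserves each $J_a$, with $\xi_i\equiv z_i\bmod\m^2$.

Let $u=(u_1,\dots,u_n)$ be given by Lemma \ref{lem=poincare}, and let $Q$
be the inverse of the map germ $u$. Then $Q^*\xi\,(Q^*)^{-1}$ fixes each
$z_i$, and thus equals $\EE$. Hence $\EE$ preserves $Q^*J_a$.

Now work in $\OO/\m^q$. The images of $Q^*J_a$ and $K_a$ are stable under
$\EE$. They are therefore graded subspaces, each spanned by the initial
forms of its elements. They also have the same initial forms, since both
are obtained from the image of $J_a$ by substitutions tangent to the
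identity, namely $Q^*$ and $P^*$. Thus $Q^*J_a+\m^q=K_a+\m^q$ for all
$q$, and Krull's theorem gives $Q^*J_a=K_a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm=main}}
\label{ss=proof}
Let $\OO$ be the ring of convergent power series on $\bb^s$, and use
$\exp\colon(\bb^s,0)\to(\BB^s,1)$ as a chart. For $k\ge0$, let $J_k$ and
$K_k$ be the ideals of $\exp^{-1}(\V_k)$ and $\R_k$ in $\OO$.

An ideal $J$ of $\OO$ or $\widehat{\OO}$ is determined by its Artinian
points: test on the quotients by $J+\m^q$, and apply Krull's theorem.
Hence Proposition \ref{prop=formal} says that
\begin{equation}
\label{eq=ideals}
P^*\widehat{J}_k=\widehat{K}_k\qquad\text{for all $k\ge0$}.
\end{equation}

Part \eqref{m1}. By Lemma \ref{lem=cone}, each $K_k$ is generated by
homogeneous polynomials. The modules $N(r)$ are generated by $(s+1)d$
elements, so $J_k=K_k=\OO$ for $k>sd$. Applying Proposition
\ref{prop=straight} to the remaining ideals, we obtain a convergent $Q$
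with $Q^*J_k=K_k$ for all $k\ge0$. Take $\Psi=\exp\circ\,Q$.

If an analytic isomorphism $(\R_0,0)\to(\V_0,1)$ induces \eqref{eq=km},
then it matches the Artinian points of $\R_k$ and $\V_k$, by Proposition
\ref{prop=formal}. It therefore matches their ideals, whatever $\rho$ and
$k$ may be.

Part \eqref{m2}. The differential of $\Psi$ at $0$ is the identity of
$\bb^s$, and the tangent cone to $\V_k$ at $1$ is defined by the initial
forms of the elements of $J_k$. Since $Q$ is tangent to the identity, these
are the initial forms of the elements of $K_k$. They generate the
homogeneous ideal of $\R_k$.

Part \eqref{m3}. If $\bb$ is abelian, then $\Rep(\h,\bb)=\Hom(G,\bb)$, and
$P$ is the identity on $\bb^s$, by \eqref{eq=P}. So \eqref{eq=km} is the
exponential map. By \eqref{eq=ideals} and Krull's theorem, $J_k=K_k$ for
all $k$, and we may take $Q=\id$. \qed

\medskip

We end with two comments on the relation between $\Psi$ and \eqref{eq=km}.
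The first shows why a passage from formal to convergent coordinates is needed.

\begin{example}
\label{ex=diverge}
Let $G$ be free on $g_1,g_2$. Then $E_G$ is the completed free Lie algebra
on $\log g_1,\log g_2$, and any pair of series as in \eqref{eq=P} defines a
normalized $\varphi$. Take $P_1=y_1$ and
$P_2=\sum_{j\ge0}j!\,\ad_{y_1}^j(y_2)$. For $\BB=\SL_2(\C)$, choose
non-zero $h,e\in\bb$ with $[h,e]=2e$. Then
$P_2(th,te)=\sum_j j!\,2^jt^{j+1}e$ diverges for all $t\ne0$. For this
$\varphi$, no analytic map induces \eqref{eq=km}.
\end{example}

\begin{remark}
\label{rem=natural}
The formal isomorphism \eqref{eq=km} is natural in $\BB$ and independent
of $\rho$. Whenever it converges, it may serve as $\Psi$ for all $\rho$,
by Theorem \ref{thm=main}\eqref{m1}. In general, Proposition
\ref{prop=straight} yields a single $\Psi$ for any prescribed finite
family of representations of $\BB$. As with the isomorphisms obtained by
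Artin approximation, this $\Psi$ involves choices, and we do not claim
that it is natural in $\BB$.
\end{remark}

\end{document}
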